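\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\ms}[1]{\mathring{\partial\varphi^{#1}}}
\allowdisplaybreaks

\begin{document}

\title[Time-fractional gradient flows without compactness]{Time-fractional gradient flows for nonconvex energies without compactness and with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

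\begin{abstract}
Akagi and Nakajima proved local existence of strong solutions to time-fractional equations driven by the difference of two subdifferentials, assuming compact sublevel sets and a global relative bound. We replace compactness by a one-sided condition along weakly convergent sequences, and we determine, for every admissible kernel, exactly which concave moduli may appear in this condition. The relative bound is needed only near the initial datum in the energy topology. Under a mild continuity condition on the forcing term, we also construct maximal solutions whose convex energy is continuous in time and which obey a blow-up alternative. As an application, the $p$-Laplace subdiffusion equation with source $|u|^{q-2}u$, $q\ge2$, is locally solvable on any open set, for any $p>1$ and all data in the energy space, whenever $q\le\max\{2,p^*\}$. This range is optimal.
\end{abstract}

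\maketitle

\section{Introduction}

Let $H$ be a real Hilbert space, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and let $\varphi^1,\varphi^2:H\to(-\infty,\infty]$ be proper, lower-semicontinuous and convex. We study the Cauchy problem
\begin{equation}\label{ee}
\frac{\dd}{\dd t}[k*(u-u_0)](t)+\partial\varphi^1(u(t))-\partial\varphi^2(u(t))\ni f(t)\ \text{ in }H,\qquad t>0,
\end{equation}
where $(k*w)(t)=\int_0^tk(t-s)w(s)\,\dd s$. The following assumption is in force throughout.
\begin{enumerate}
\item[(K)] The kernels $k,\ell\in L^1_{\rm loc}([0,\infty))$ are nonnegative and nonincreasing, and $k*\ell=1$ on $(0,\infty)$.
\end{enumerate}
The Caputo derivative of order $\alpha\in(0,1)$ corresponds to $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ and $\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$.

For the first-order derivative, the convex case belongs to the Br\'ezis--K\=omura theory \cite{Br73}, and differences of subdifferentials were treated by \^Otani \cite{Ot}. Time-fractional flows of convex energies and their Lipschitz perturbations were constructed by Akagi \cite{A19}; see also \cite{LS}, and \cite{Na} for time-dependent convex energies. Problem \eqref{ee} was first studied by Akagi and Nakajima \cite{AN}. Their local existence theorem \cite[Theorem 2.3]{AN} applies to $u_0\in D(\varphi^1)$ and $\ell*|f|^2\in L^\infty$ under two hypotheses.
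\begin{enumerate}
\item[(A1)] The sublevel sets of $\varphi^1+|\cdot|$ are compact in $H$.
\item[(A2)] $D(\partial\varphi^1)\subset D(\partial\varphi^2)$, and $|\ms2(w)|\le\nu_1|\ms1(w)|+M_1(\varphi^1(w)+|w|)$ on $D(\partial\varphi^1)$, where $0\le\nu_1<1$ and $M_1$ is nondecreasing.
\end{enumerate}
Here $\ms i(w)$ is the element of least norm in $\partial\varphi^i(w)$. Their main example is
\begin{equation}\label{pde}
\partial_t[k*(u-u_0)]-\Delta_pu-|u|^{q-2}u=f\ \text{ in }\Omega\times(0,\infty),\qquad u|_{\partial\Omega}=0.
\end{equation}
They solve it locally in time when $\Omega\subset\R^d$ is smooth and bounded, $p>2d/(d+2)$ and $q<p^*:=dp/(d-p)_+$. At $q=p^*$ their result requires small data. They also point to two obstacles caused by the memory term: solutions cannot simply be concatenated, and continuity of $t\mapsto\varphi^1(u(t))$ is not available.

The first purpose of this paper is to find out how much of (A1) and (A2) is needed. We localize (A2) in the energy topology, which admits critical growth for large data. We replace (A1) by the requirement that $\partial\varphi^1-\partial\varphi^2$ be monotone along weakly convergent sequences, up to an error measured by a modulus $\omega$. The resulting existence theorem is true if and only if $\omega$ satisfies an Osgood-type condition determined by the kernel. We then overcome both obstacles just mentioned and obtain maximal solutions with continuous energy. The second purpose is to identify the exact range of exponents for \eqref{pde}, which turns out to be $q\le\max\{2,p^*\}$.

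Several ingredients have classical models. Our substitute for (A1) combines Br\'ezis' pseudomonotonicity \cite{Br68} with the Kamke-type conditions used for differential equations in Banach spaces; see \cite{De}, and \cite{Ob} for Caputo equations with continuous right-hand sides. Approximate solutions are built by Tonelli's method of delays. For power kernels, our integral condition is the known criterion for the scalar equation $y=\ell*\omega(y)$ to have only the zero solution \cite{Gr,My}. The counterexample is in the tradition of Dieudonn\'e \cite{Di}, Yorke \cite{Yo} and Shkarin \cite{Sh}, the last of whom showed the sharpness of Osgood's condition for general first-order equations. Here the field must be the gradient of a convex function, and the equation has memory. For the parabolic counterparts of \eqref{pde} we refer to \cite{We,BC,A07}. Nonnegative mild solutions of semilinear nonlocal-in-time equations with rapidly growing sources are studied in \cite{HP}.

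\bigskip
\noindent{\bf Plan of the paper.} The abstract results are stated in Section \ref{S:main}, and known facts are collected in Section \ref{S:pre}. Section \ref{S:dev} contains an Osgood-type lemma, a criterion for continuity of the energy and a restarting lemma. Sections \ref{S:LE}, \ref{S:opt} and \ref{S:max} deal with existence, optimality and continuation, respectively. Section \ref{S:app} treats \eqref{pde}.

\bigskip
\noindent{\bf Notation.} We put $L(t):=\int_0^t\ell(s)\,\dd s$ and $\hat\ell(z):=\int_0^\infty\e^{-zs}\ell(s)\,\dd s$. For a measurable function $g$ we write
\[
[g]_t:=\Big(\int_0^t\ell(t-s)|g(s)|^2\,\dd s\Big)^{1/2},\qquad N_S(g):=\sup_{0\le t\le S}[g]_t .
\]
By Fatou's lemma, $t\mapsto[g]_t$ is lower-semicontinuous, so $N_S(g)^2=\|\ell*|g|^2\|_{L^\infty(0,S)}$. The value of the constant $C$ may change at each occurrence.

\section{Main results}\label{S:main}

We write $\D u:=(\dd/\dd t)[k*(u-u_0)]$ whenever $k*(u-u_0)$ belongs to $W^{1,2}(0,S;H)$ and vanishes at $0$. By (K), for $\zeta\in L^2(0,S;H)$ the relations $\D u=\zeta$ and $u=u_0+\ell*\zeta$ are equivalent.

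\begin{definition}[Strong and regular solutions]
A function $u\in L^2(0,S;H)$ is a \emph{strong solution} of \eqref{ee} on $[0,S]$ if $\D u$ exists and there are $\xi,\eta\in L^2(0,S;H)$ with
\[
\xi\in\partial\varphi^1(u),\qquad\eta\in\partial\varphi^2(u),\qquad\D u+\xi-\eta=f\qquad\text{a.e.\ in }(0,S).
\]
It is \emph{regular} if, in addition, $N_S(\D u)$, $N_S(\xi)$ and $N_S(\eta)$ are finite.
\end{definition}

Strong solutions are those of \cite{AN}. For $u_0\in D(\varphi^1)$, a regular solution satisfies $u\in C([0,S];H)$, $u(0)=u_0$ and $\varphi^1(u)\in L^\infty(0,S)$; see Section \ref{S:pre}.

A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We associate with it the continuous nonincreasing function
\[
z_\omega(r):=\min\{z\ge1:\ \omega(r)\hat\ell(z)\le r\},\qquad r>0,
\]
and the condition
\begin{equation}\tag{O}\label{O}
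\int_0^1\frac{\dd r}{r\,z_\omega(r)}=\infty .
\end{equation}
Linear moduli satisfy \eqref{O} for every kernel. In the Caputo case, \eqref{O} reads $\int_0^1(r/\omega(r))^{1/\alpha}\,\dd r/r=\infty$.

For $w_0\in D(\varphi^1)$ and $\rho>0$, let
\[
U_\rho(w_0):=\{w\in H:\ |w-w_0|\le\rho,\ \varphi^1(w)\le\varphi^1(w_0)+\rho\}.
\]
By lower semicontinuity, these sets form a neighborhood base at $w_0$ for the \emph{energy metric} $\dist(w,w'):=|w-w'|+|\varphi^1(w)-\varphi^1(w')|$ on $D(\varphi^1)$. We consider two conditions on a set $U\subset D(\varphi^1)$.
\begin{enumerate}
\item[(B1)] If $w_n\in U\cap D(\partial\varphi^2)$, $\xi_n\in\partial\varphi^1(w_n)$, $(\xi_n)$ is bounded, $w_n\to w$ weakly and $|w_n-w|\to r$, then
\[
\limsup_{n\to\infty}\big(\ms2(w_n)-\xi_n,\,w_n-w\big)\le r\,\omega(r).
\]
\item[(B2)] There are $\nu\in[0,1)$ and $M\ge0$ such that every $w\in U\cap D(\partial\varphi^1)$ lies in $D(\partial\varphi^2)$ and satisfies $|\ms2(w)|\le\nu|\ms1(w)|+M$.
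\end{enumerate}

\begin{theorem}[Local existence]\label{T:LE}
Let $u_0\in D(\varphi^1)$ and $\rho>0$. Assume {\rm(B1)} and {\rm(B2)} on $U_\rho(u_0)$, with a modulus $\omega$ satisfying \eqref{O}. Let $f\in L^2(0,T;H)$ satisfy
\begin{equation}\label{f-small}
N_T(f)<(1-\nu)\sqrt{2\rho}.
\end{equation}
Then there is $T_0\in(0,T]$, independent of $\omega$, such that \eqref{ee} has a regular solution on $[0,T_0]$ with values in $U_\rho(u_0)$.
\end{theorem}

\begin{remark}
Under (A1) only $r=0$ occurs in (B1). Hence (A1) and (A2) imply (B1) and (B2), with $\nu=\nu_1$, on $U_\rho(u_0)$ for every $\rho$. Taking $\rho$ large, we recover \cite[Theorem 2.3]{AN}. The choice $\delta=1$ in \eqref{T0} below makes $T_0$ uniform when $|u_0|$, $\varphi^1(u_0)$ and $N_T(f)$ stay bounded.

Condition (B1) also holds on $U_\rho(u_0)$ if $\ms2$ is the sum of a map with modulus of continuity $\omega$ and a map with relatively compact range. Indeed, $\liminf(\xi_n,w_n-w)\ge\liminf\varphi^1(w_n)-\varphi^1(w)\ge0$. Finally, if $[f]_t\to0$ as $t\to0_+$, then \eqref{f-small} can always be arranged by decreasing $T$.
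\end{remark}

The same proof gives global solutions for small data.

\begin{corollary}[Global existence for small data]\label{C:small}
Let $\varphi^1\ge0$ and $c>0$. Assume {\rm(B2)} with $M=0$ on $\{\varphi^1\le c\}$, and assume {\rm(B1)}, with some modulus satisfying \eqref{O}, on each bounded subset of this set. If
\[
\varphi^1(u_0)+\frac{A^2}2\le c,\qquad\text{where }\ A:=\frac{\sup_{t>0}[f]_t+\nu\sqrt{2\varphi^1(u_0)}}{1-\nu},
\]
then there is $u:[0,\infty)\to H$ which is a regular solution on every $[0,S]$ and satisfies $\varphi^1(u)\le\varphi^1(u_0)+A^2/2$.
\end{corollary}

For small $c$, these structural hypotheses follow from those of \cite[Theorem 2.6]{AN}, and also from those of \cite[Corollary 2.8]{AN}. The next theorem shows that \eqref{O} cannot be weakened for any kernel.

\begin{theorem}[Optimality of \eqref{O}]\label{T:opt}
Let $\dim H=\infty$, $\varphi^1\equiv0$, and let $\omega$ be a modulus violating \eqref{O}. There is a convex, Lipschitz continuous $\varphi^2\in C^1(H)$ such that\/{\rm:}
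\begin{enumerate}
\item[\rm(i)] {\rm(B1)} and {\rm(B2)} hold on $H$ with $\nu=0$, and $|\nabla\varphi^2(w)-\nabla\varphi^2(w')|\le2\omega(|w-w'|)$ for all $w,w'\in H$\/{\rm;}
\item[\rm(ii)] problem \eqref{ee} with $u_0=0$ and $f=0$ has no strong solution on any interval $[0,S]$.
\end{enumerate}
\end{theorem}

\begin{remark}
In particular, (A1) cannot simply be deleted from \cite[Theorem 2.3]{AN}. In the Caputo case, a modulus equal to $r\log^\beta(1/r)$ near $0$ satisfies \eqref{O} exactly when $\beta\le\alpha$. For $\alpha<\beta\le1$, Theorem \ref{T:opt} therefore gives an energy whose classical gradient flow is well posed, by Osgood's theorem, while the fractional flow has no solution starting at $0$.

The restriction $\nu<1$ is needed as well. On the space of square-summable sequences, take $\varphi^1(w)=\frac12\sum n^2w_n^2$ and $\varphi^2(w)=\frac12\sum(n^2+n)w_n^2$. Then (A1) holds, and (A2) holds with $\nu_1=1$. For $u_0=(n^{-2})_n$ and $f=0$, the components of a solution would satisfy $u_n=n^{-2}+n\,\ell*u_n$. The Neumann series gives $u_n\ge\ell*L$ for all $n$, which is impossible.
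\end{remark}

For the last result we assume:
\begin{enumerate}
\item[(B)] For each $w\in D(\varphi^1)$, (B1) and (B2) hold on some $U_\rho(w)$, with a modulus satisfying \eqref{O}. Here $\rho$, $\omega$, $\nu$ and $M$ may depend on $w$.
\item[(F)] $f\in L^2_{\rm loc}([0,\infty);H)$, and $t\mapsto[f]_t$ is finite and continuous on $[0,\infty)$.
\end{enumerate}
Condition (F) holds for locally bounded $f$, and in the Caputo case for $f\in L^s_{\rm loc}([0,\infty);H)$ with $s>2/\alpha$. Under (B), the quantity
\[
\theta(w):=\tfrac12\sup\{\rho\in(0,1):\ \text{(B2) holds on $U_\rho(w)$ with $\nu=1-\rho$, $M=1/\rho$}\}
\]
is positive. It is Lipschitz continuous for $\dist$, because $U_{\rho-\dist(w,w')}(w')\subset U_\rho(w)$ when $\dist(w,w')<\rho$.

\begin{theorem}[Maximal solutions with continuous energy]\label{T:max}
Assume {\rm(B)} and {\rm(F)}. For every $u_0\in D(\varphi^1)$ there exist $T_{\max}\in(0,\infty]$ and $u:[0,T_{\max})\to H$ such that\/{\rm:}
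\begin{enumerate}
\item[\rm(i)] $u$ is a regular solution on $[0,S]$ for every $S<T_{\max}$, and $\varphi^1(u(\cdot))$ is continuous on $[0,T_{\max})$\/{\rm;}
\item[\rm(ii)] if $T_{\max}<\infty$, then $\liminf_{t\to T_{\max}}\theta(u(t))=0$. In that case the orbit is not relatively compact in $(D(\varphi^1),\dist)$, and under {\rm(A2)} the function $\varphi^1(u(\cdot))+|u(\cdot)|$ is unbounded.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{S:pre}

\subsection{Convolution with $\ell$}

Condition (K) forces $\ell(0_+)=\infty$. For $s,t\in[0,S]$ and $h>0$ we have
\begin{gather}
\int_0^S|g|^2\le\|k\|_{L^1(0,S)}N_S(g)^2,\qquad \ell(h)\int_{(t-h)_+}^t|g|^2\le N_S(g)^2,\label{L2}\\
|(\ell*g)(t)|\le L(t)^{1/2}[g]_t,\qquad|(\ell*g)(t)-(\ell*g)(s)|\le2N_S(g)L(|t-s|)^{1/2}.\label{mod}
\end{gather}
The first line follows from $k*\ell=1$ and the monotonicity of $\ell$. The second follows from the Cauchy--Schwarz inequality, as in \cite[Lemma 4.3]{AN}. The set $\{g:N_S(g)\le C\}$ is convex and closed in $L^2(0,S;H)$, hence weakly closed.

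The solution $s_n$ of $s_n+n\,\ell*s_n=1$ is nonnegative, nonincreasing and locally absolutely continuous \cite{CN}. The kernel $\pi_n:=-s_n'\ge0$ therefore satisfies
\begin{equation}\label{res}
\frac{\pi_n}n=\ell-\pi_n*\ell\le\ell,\qquad\int_0^t\pi_n=1-s_n(t),\qquad s_n(t)\le\frac1{1+nL(t)}.
\end{equation}

\subsection{Flows of convex energies}

Let $\varphi:H\to(-\infty,\infty]$ be proper, lower-semicontinuous and convex, and let $u_0\in D(\varphi)$. We write $E(t):=\varphi(u(t))-\varphi(u_0)$.

\begin{proposition}[Fractional chain rule \cite{A19,AN}]\label{P:chain}
Let $\D u,\xi\in L^2(0,S;H)$ with $\xi\in\partial\varphi(u)$ a.e. Then\/{\rm:}
\begin{enumerate}
\item[\rm(i)] $E\le\ell*(\D u,\xi)$ a.e.\ in $(0,S)$\/{\rm;}
\item[\rm(ii)] if $E$ is bounded, then $k*E-1*(\D u,\xi)$ is nonincreasing on $[0,S]$.
\end{enumerate}
\end{proposition}

Part (i) is \cite[Proposition 4.2(ii)]{AN}. For (ii), put $k_n:=ns_n$. By \cite[Proposition 3.4]{A19}, $(k_n*E)'\le([k_n*(u-u_0)]',\xi)$ a.e. Integrate this over $(s,t)$, and use that $k_n\to k$ in $L^1$ and $[k_n*(u-u_0)]'\to\D u$ in $L^2$ (see \cite[\S3.2]{AN}).

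\begin{proposition}[See \cite{A19}]\label{P:convex}
For each $g\in L^2(0,S;H)$ there is a unique pair $u,\xi\in L^2(0,S;H)$ with $\D u+\xi=g$ and $\xi\in\partial\varphi(u)$ a.e.
\end{proposition}

Expanding $|g|^2=|\D u+\xi|^2$ and using Proposition \ref{P:chain}(i), we get
\begin{equation}\label{basic}
2E(t)+[\D u]_t^2+[\xi]_t^2\le[g]_t^2\quad\text{for a.e.\ }t\in(0,S).
\end{equation}
Since $\varphi$ has an affine minorant, \eqref{mod} gives
\begin{equation}\label{lower}
E(t)\ge-C(1+|u(t)-u_0|)\ge-C(1+[\D u]_t).
\end{equation}
Thus $N_S(g)<\infty$ implies that $N_S(\D u)$ and $N_S(\xi)$ are finite, and that $u$ is continuous with $u(0)=u_0$. Then $E$ is lower-semicontinuous, so a continuous upper bound for $E$ which holds a.e.\ holds everywhere.

\section{Some devices}\label{S:dev}

\subsection{An Osgood-type lemma}

\begin{lemma}\label{L:osgood}
Let $\omega$ be a modulus satisfying \eqref{O}. If $r\in C([0,S])$ satisfies $0\le r\le\ell*\omega(r)$, then $r\equiv0$.
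\end{lemma}

\begin{proof}
Write $z=z_\omega$ and $b(x)=\omega(x)/x$, so that $b$ is nonincreasing. For $\lambda\ge1$ we have $\lambda\hat\ell(\lambda)=\int_0^\infty\ell(s/\lambda)\e^{-s}\,\dd s\ge\hat\ell(1)$. Hence $z\ge\hat\ell(1)b$, and $\int_0^1|b'|/(bz)\le1/(\hat\ell(1)b(1))$. Since $\omega'/\omega=1/x+b'/b$, condition \eqref{O} shows that
\[
\Theta(y):=\int_y^1\frac{\omega'(x)}{\omega(x)z(x)}\,\dd x
\]
is a decreasing homeomorphism of $(0,1]$ onto $[0,\infty)$.

Fix $\sigma\ge S$ and set $y(t):=\Theta^{-1}(\sigma-t)$. For $s<t$ the monotonicity of $z$ gives
\[
t-s=\int_{y(s)}^{y(t)}\frac{\omega'}{\omega z}\le\frac1{z(y(t))}\log\frac{\omega(y(t))}{\omega(y(s))}.
\]
Therefore $(\ell*\omega(y))(t)\le\omega(y(t))\,\hat\ell(z(y(t)))\le y(t)$. We have $r(0)=0<y(0)$. At a first time $t$ with $r(t)=y(t)$ we would get $r(t)\le(\ell*\omega(r))(t)<(\ell*\omega(y))(t)\le y(t)$. So $r<y$ on $[0,S]$, and we let $\sigma\to\infty$.
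\end{proof}

\subsection{Continuity of energies}

\begin{proposition}\label{P:cont}
In the setting of Proposition {\rm\ref{P:chain}}, let $N_S(\D u)$ and $N_S(\xi)$ be finite. Let $\gamma\in L^1(0,S)$ be such that $G:=\ell*\gamma$ is continuous on $[0,S]$ with $G(0)=0$. If $W:=1*\gamma-k*E$ is nondecreasing, then $E\in C([0,S])$.
\end{proposition}

\begin{proof}
The function $\psi:=E-G$ is lower-semicontinuous. It is bounded by Proposition \ref{P:chain}(i) and \eqref{lower}. As $W$ is nondecreasing and $W(0)=0$, the function
\[
n^{-1}\pi_n*W=(\ell-\pi_n*\ell)*W=1*(\pi_n*\psi-\psi)
\]
is nondecreasing. Thus $\psi\le\pi_n*\psi$ a.e., and then everywhere, since $\pi_n*\psi$ is continuous. Consequently,
\begin{equation}\label{usc}
\limsup_{s\to t}\psi(s)\le(\pi_n*\psi)(t)\quad\text{for all }t\in[0,S],\ n\in\N.
\end{equation}
For $t=0$ the right-hand side is $0=\psi(0)$.

Let $t>0$ and $K>0$. For large $n$ choose $\delta_n\in(0,t)$ with $L(\delta_n)=K/n$, so that $\delta_n\to0$. Convexity and \eqref{mod} give
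\[
E(t-s)-E(t)\le2N_S(\D u)(K/n)^{1/2}|\xi(t-s)|\quad\text{for a.e.\ }s\in(0,\delta_n).
\]
We split the convolution at $\delta_n$ and use \eqref{res} and the Cauchy--Schwarz inequality:
\begin{align*}
(\pi_n*\psi)(t)-(1-s_n(t))\psi(t)\le{}&\frac{2\sup|\psi|}{1+K}+\sup_{s\le\delta_n}|G(t-s)-G(t)|\\
&+2N_S(\D u)\Big(K\int_0^{\delta_n}\ell(s)|\xi(t-s)|^2\,\dd s\Big)^{1/2}.
\end{align*}
The last integral tends to $0$ because $[\xi]_t<\infty$. Letting $n\to\infty$ and then $K\to\infty$, we obtain $\limsup_n(\pi_n*\psi)(t)\le\psi(t)$. By \eqref{usc}, $\psi$ is upper-semicontinuous, hence continuous.
\end{proof}

\subsection{Restarting the flow}

The history of a solution acts on its future as a forcing term. The next lemma shows that this term is small in the sense required by \eqref{f-small}.

\begin{lemma}\label{L:restart}
Let $u=u_0+\ell*\zeta$ on $[0,S]$ with $N_S(\zeta)<\infty$. There is $m:(0,\infty)\to H$, with $N_t(m)<\infty$ for all $t$ and $N_t(m)\to0$ as $t\to0_+$, which has the following property. If $\tilde u=u(S)+\ell*\tilde\zeta$ on $[0,T]$ with $N_T(\tilde\zeta)<\infty$, then the extension $u(S+t):=\tilde u(t)$ satisfies
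\[
\D u(S+t)=\tilde\zeta(t)+m(t)\ \text{ for a.e.\ }t\in(0,T),\qquad N_{S+T}(\D u)<\infty.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the nonnegative measure $-\dd\ell$ on $(0,\infty)$, and put
\[
P(t,\sigma):=\int_{(\sigma,\sigma+t)}k(\sigma+t-\tau)\,\mu(\dd\tau)\ge0 .
\]
Fubini's theorem and (K) yield
\begin{gather*}
\int_0^\infty P(t,\sigma)\,\dd\sigma=\int_0^tk(t-s)\mu((s,\infty))\,\dd s\le1,\\
(\ell*P(\cdot,\sigma))(t)=\mu((\sigma,\sigma+t))=\ell(\sigma)-\ell(\sigma+t)\quad\text{for a.e.\ }\sigma.
\end{gather*}
Define $m(t):=\int_0^SP(t,\sigma)\zeta(S-\sigma)\,\dd\sigma$. By the Cauchy--Schwarz inequality, $|m(t)|^2\le\int_0^SP(t,\sigma)|\zeta(S-\sigma)|^2\,\dd\sigma$. Hence
\[
[m]_t^2\le\int_0^S\big(\ell(\sigma)-\ell(\sigma+t)\big)|\zeta(S-\sigma)|^2\,\dd\sigma\le[\zeta]_S^2 .
\]
The same computation shows that the integral defining $m$ converges a.e. The middle term tends to $0$ as $t\to0_+$ by dominated convergence. Moreover,
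\[
(\ell*m)(t)=u(S)-u_0-\int_0^S\ell(\sigma+t)\zeta(S-\sigma)\,\dd\sigma .
\]
If we extend $\zeta$ by $\zeta(S+t):=\tilde\zeta(t)+m(t)$, this identity gives $u_0+(\ell*\zeta)(S+t)=\tilde u(t)$. Finally, every $g$ satisfies $[g]_{S+t}^2\le[g]_S^2+[g(S+\cdot)]_t^2$.
\end{proof}

\section{Proofs of Theorem \ref{T:LE} and Corollary \ref{C:small}}\label{S:LE}

\begin{proof}[Proof of Theorem {\rm\ref{T:LE}}]
Set $U:=U_\rho(u_0)$ and $A:=\sqrt{2\rho}$. For $\delta\in(0,\rho]$ let
\[
\kappa:=2\sup\{\varphi^1(u_0)-\varphi^1(w):\ |w-u_0|\le\delta\}.
\]
By lower semicontinuity, $\kappa\to0$ as $\delta\to0$. In view of \eqref{f-small} we can fix $\delta$, and then $T_0\in(0,T]$, so that
\begin{equation}\label{T0}
N_T(f)+\nu\sqrt{A^2+\kappa}+ML(T_0)^{1/2}\le A,\qquad L(T_0)(A^2+\kappa)<\delta^2 .
\end{equation}

\emph{Step 1: an a priori estimate.} Let $S\le T_0$ and $N_S(g)\le A$, and let $(u,\xi)$ be given by Proposition \ref{P:convex} for $\varphi=\varphi^1$. We claim that
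\begin{equation}\label{apriori}
u([0,S])\subset U,\qquad N_S(\D u)^2\le A^2+\kappa,\qquad N_S(\xi)^2\le A^2+\kappa .
\end{equation}
Suppose $|u-u_0|\le\delta$ on $[0,t]$. Then \eqref{basic} bounds $N_t(\D u)^2$ and $N_t(\xi)^2$ by $A^2+\kappa$, and so $|u(t)-u_0|<\delta$ by \eqref{mod} and \eqref{T0}. By continuity we may take $t=S$. Since \eqref{basic} also gives $E\le A^2/2=\rho$, the claim follows.

\emph{Step 2: approximate solutions.} For $j\in\N$ and $h=T_0/j$, consider
\begin{equation}\label{delay}
\D u_j(t)+\xi_j(t)=f(t)+\eta_j(t-h),\qquad\xi_j(t)\in\partial\varphi^1(u_j(t)),
\end{equation}
where $\eta_j(t):=\ms2(u_j(t))$ for $t>0$ and $\eta_j(t):=0$ for $t\le0$. Step 1 solves this on $[0,h]$. Suppose it has been solved on $[0,ih]$, $i<j$, with \eqref{apriori}. By (B2), $\eta_j$ is defined a.e.\ there. It is measurable, being the pointwise limit of the Yosida approximations of $\partial\varphi^2$ evaluated at $u_j$. Moreover,
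\[
N_{(i+1)h}\big(f+\eta_j(\cdot-h)\big)\le N_T(f)+\nu N_{ih}(\xi_j)+ML(T_0)^{1/2}\le A .
\]
Step 1 now gives a solution on $[0,(i+1)h]$, which extends the previous one by uniqueness. We thus obtain $u_j$ on $[0,T_0]$, with values in $U$ and with $N_{T_0}(\D u_j)$, $N_{T_0}(\xi_j)$, $N_{T_0}(\eta_j)$ bounded in $j$.

By \eqref{L2}, along a subsequence, $\D u_j\to\zeta$, $\xi_j\to\xi$ and $\eta_j\to\eta$ weakly in $L^2(0,T_0;H)$. The three limits have finite $N_{T_0}$. Also $\eta_j(\cdot-h)\to\eta$ weakly, so $u:=u_0+\ell*\zeta$ satisfies $\D u+\xi-\eta=f$. The functions $y_j:=u_j-u$ are equicontinuous by \eqref{mod}, and they tend to $0$ weakly in $L^2(0,T_0;H)$. Hence, along a further subsequence,
\[
y_j(t)\to0\ \text{ weakly in $H$ for each }t,\qquad|y_j|\to r\ \text{ in }C([0,T_0]).
\]

\emph{Step 3: $r\equiv0$.} Fix $\vep>0$. Let $\chi(x):=(|x|^2+\vep^2)^{1/2}$ and $p_j:=\nabla\chi(y_j)=y_j/\chi(y_j)$. The $p_j$ are equicontinuous, $|p_j|\le1$, and $p_j(t)\to0$ weakly for each $t$. Proposition \ref{P:chain}(i), applied to $\chi$ and $y_j$ with initial value $0$, gives
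\[
|y_j|-\vep\le\ell*\big(\eta_j(\cdot-h)-\xi_j,p_j\big)+\ell*(\xi-\eta,p_j).
\]
The last term tends to $0$ in $L^1(0,T_0)$ by dominated convergence.

To remove the delay, let $a_j:=(\eta_j,p_j)$, and extend $a_j$ and $\ell$ by zero to negative times. By equicontinuity, $(\eta_j(\cdot-h),p_j)-a_j(\cdot-h)\to0$ in $L^1$. Since $(a_j)$ is bounded in $L^1$, we also have $\ell*(a_j(\cdot-h)-a_j)=(\ell(\cdot-h)-\ell)*a_j\to0$ in $L^1$. Therefore
\begin{equation}\label{defect}
|y_j|-\vep\le\ell*\omega(r)+\ell*c_j+o(1),\qquad c_j:=\big((\eta_j-\xi_j,p_j)-\omega(r)\big)_+,
\end{equation}
where $o(1)\to0$ in $L^1(0,T_0)$.

Let $K>0$ and $I_j:=\{t:|\xi_j(t)|\le K\}$. For a.e.\ $t$ we apply (B1) along those $j$ for which $t\in I_j$, if there are infinitely many. As $\chi(y_j(t))\to(r(t)^2+\vep^2)^{1/2}>r(t)$, we find that $c_j(t)\mathbf 1_{I_j}(t)\to0$. By (B2), $c_j\le2K+M$ on $I_j$, so $\int_{I_j}c_j\to0$. The complement of $I_j$ has measure at most $C/K^2$, and $(c_j)$ is bounded in $L^2$. Hence $\limsup_j\|c_j\|_{L^1}\le C/K$ for every $K$, that is, $c_j\to0$ in $L^1$.

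Letting $j\to\infty$ and then $\vep\to0$ in \eqref{defect}, we get $r\le\ell*\omega(r)$. Lemma \ref{L:osgood} yields $r\equiv0$.

Thus $u_j\to u$ in $C([0,T_0];H)$, and $u$ takes values in the closed set $U$. The realizations of $\partial\varphi^1$ and $\partial\varphi^2$ in $L^2(0,T_0;H)$ are demiclosed \cite{Br73}. So $\xi\in\partial\varphi^1(u)$ and $\eta\in\partial\varphi^2(u)$ a.e., and $u$ is a regular solution.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{C:small}}]
Take $\kappa:=2\varphi^1(u_0)$ and $U:=\{\varphi^1\le\varphi^1(u_0)+A^2/2\}$. Since $\varphi^1\ge0$, \eqref{basic} gives \eqref{apriori} with no restriction on $S$. Moreover, $\sup_t[f]_t+\nu\sqrt{A^2+\kappa}\le A$. Hence Step 2, with $h=1/j$, defines $u_j$ on $[0,\infty)$. On each $[0,S]$ the $u_j$ are uniformly bounded, so Step 3 applies. A diagonal argument completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:opt}}\label{S:opt}

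We construct an energy for which infinitely many coordinates become unstable, at times $\sigma_n\downarrow0$. The failure of \eqref{O} forces a lower bound on any solution, however small the forces acting on these coordinates are. We then choose the forces so small that this bound cannot be met.

\emph{Step 1: choice of constants.} Write $z=z_\omega$, and let $b(r):=\omega(\min\{r,1\})/r$, which is nonincreasing. Since \eqref{O} fails, $z(r)$ and $b(r)$ tend to $\infty$ as $r\to0$. Choose $T_1\in(0,1]$ with $\ell\ge1$ on $(0,T_1]$ and $L(T_1)\le1$. Choose $r_1\in(0,1]$ with $z(r_1)\ge2/T_1$ and $b(r_1)\ge12$. Then
\begin{equation}\label{malthus}
b(r)\,\hat\ell(z(r))=1\quad\text{for }0<r\le r_1 .
\end{equation}
The function $r/z(r)^2$ is continuous and strictly increasing, and it tends to $0$ as $r\to0$. For large $n$ we define $\rho_n\le r_1$ and $z_n:=z(\rho_n)$ by
\[
\rho_n/z_n^2=m_n:=\exp(-2^n).
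\]
Then $2^{n-1}=\log(\rho_{n-1}/\rho_n)+2\log(z_n/z_{n-1})$, and hence
\[
\frac{2^{n-1}}{z_n}\le\int_{\rho_n}^{\rho_{n-1}}\frac{\dd r}{r\,z(r)}+2\int_{z_{n-1}}^{z_n}\frac{\dd x}{x^2}.
\]
The right-hand side is summable. So $\sigma_n:=\sum_{i\ge n}2^{i+3}/z_i$ decreases to $0$. From now on $n\ge n_0$, where $n_0\ge1$ is so large that $\sigma_{n_0}\le T_1$. Pick $\lambda_n>0$ with $b(m_n)\hat\ell(\lambda_n)\le1/2$, and set
\[
a_n:=\tfrac12\e^{-\lambda_n}m_n,\qquad\vep_n:=a_nL(\sigma_n).
\]

\emph{Step 2: the functional.} Let $(e_n)_{n\ge n_0}$ be orthonormal in $H$, and put
\[
a:=\sum_na_ne_n,\qquad Q(w):=\sum_n\big((w,e_n)-\vep_n\big)_+e_n .
\]
Then $|Q(w)|$ is the distance from $w$ to the closed convex set $\{x:(x,e_n)\le\vep_n\text{ for all }n\}$, and $Q$ is nonexpansive. The functional
\[
\varphi^2(w):=(a,w)+\int_0^{|Q(w)|}\omega(\min\{s,1\})\,\dd s
\]
is convex and $C^1$. Its gradient is $a+F(Q(w))$, where $F(v):=b(|v|)v$ and $F(0):=0$. The gradient is bounded, so (B2) holds with $\nu=0$.

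Let $|v|\ge|v'|$ and $v\ne0$. Since $b(r)$ is nonincreasing and $rb(r)$ is nondecreasing,
\[
|F(v)-F(v')|\le2b(|v|)\min\{|v-v'|,|v|\}\le2\omega(|v-v'|).
\]
To check (B1), let $w_j\to w$ weakly and $|w_j-w|\to r$. Then $v_j:=Q(w_j)\to v:=Q(w)$ weakly. Along a subsequence realizing the upper limit in (B1), we may assume $|v_j-v|\to s\le r$, so that $|v_j|^2\to|v|^2+s^2$. If $s=0$, the gradients converge strongly and the limit is $0$. If $s>0$, the limit is at most
\[
b\big(\sqrt{|v|^2+s^2}\big)\,sr\le\omega(s)r\le\omega(r)r .
\]
This proves (i).

\emph{Step 3: a reduced equation.} Suppose $u$ is a strong solution on $[0,S]$. We may assume $S\le T_1$. Put $v:=Q(u)$. Then $u=La+\ell*F(v)$ is continuous, because $F$ is bounded. Below, $v_n:=(v,e_n)$, and inequalities between vectors are meant coordinatewise.

Until $(u,e_n)$ first reaches $\vep_n$, it equals $a_nL$. Hence $v_n(t)=0$ for $t\le\sigma_n$. Afterwards $(u,e_n)\ge a_nL\ge\vep_n$. Thus
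\begin{equation}\label{v-eq}
v=g+\ell*F(v),\qquad g(t):=\sum_na_n\big(L(t)-L(\sigma_n)\big)_+e_n .
\end{equation}
In particular $v(t)\ne0$ for $t>0$. The function $Y:=g+1*F(v)$ is nonnegative and nondecreasing, and $v\ge Y$ because $\ell\ge1$ on $(0,T_1]$. Let
\[
\tau_n:=\sup\{t\in[0,S]:\ |v|<\rho_n\text{ on }[0,t]\}.
\]
Then $\tau_n$ decreases to $0$.

\emph{Step 4: if $\tau_n<S$, then $|Y(\tau_n)|\ge m_n$.} In this case $|v(\tau_n)|=\rho_n$. In \eqref{v-eq} at $t=\tau_n$, split $\ell(s)$ into $\ell(s)\e^{-2z_ns}$ and
\[
\ell(s)(1-\e^{-2z_ns})\le2z_ns\ell(s)\le2z_nL(T_1)\le2z_n .
\]
As $|F(v)|\le\omega(\rho_n)$ on $[0,\tau_n]$ and all coordinates are nonnegative, we obtain
\[
\rho_n\le\omega(\rho_n)\hat\ell(2z_n)+2z_n|Y(\tau_n)|.
\]
By \eqref{malthus}, $\rho_n=\omega(\rho_n)\hat\ell(z_n)$. Moreover,
\[
\hat\ell(z_n)-\hat\ell(2z_n)\ge\int_0^{1/z_n}(\e^{-z_ns}-\e^{-2z_ns})\,\dd s\ge\frac1{6z_n}.
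\]
Hence $|Y(\tau_n)|\ge\omega(\rho_n)/(12z_n^2)\ge m_n$.

\emph{Step 5: $\tau_n\le\sigma_n$.} The function $\mathbf 1_{(0,2/z_n)}(s)\e^{-z_ns/2}-\e^{-z_ns}$ is positive on $(0,2/z_n)$ and negative afterwards, and its integral over $(0,\infty)$ is positive. Since $\ell$ is nonincreasing and $\ell(2/z_n)\ge1$, its integral against $\ell$ is positive too. By \eqref{malthus},
\begin{equation}\label{gain}
b(\rho_n)\int_0^{2/z_n}\ell(s)\e^{-z_ns/2}\,\dd s>1 .
\end{equation}
Suppose $\tau_{n+1}<\tau_n$, and let $x(t):=(v(t),Y(\tau_{n+1}))/|Y(\tau_{n+1})|\ge0$. On $[\tau_{n+1},\tau_n]$, Step 4 and \eqref{v-eq} give
\[
m_{n+1}\le x\le1,\qquad x\ge b(\rho_n)\,\ell*x .
\]
Consider the minimum of $x(t)\e^{-z_n(t-\tau_{n+1})/2}$ over this interval. By \eqref{gain} it cannot be attained at a point $t\ge\tau_{n+1}+2/z_n$. So it is at least $m_{n+1}/\e$. Evaluating at $t=\tau_n$, we find
\[
\tau_n-\tau_{n+1}\le2(2^{n+1}+1)/z_n\le2^{n+3}/z_n .
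\]
This is trivially true if $\tau_{n+1}=\tau_n$. Summation gives $\tau_n\le\sigma_n$.

\emph{Step 6: contradiction.} Let $\sigma_n<S$. Steps 4 and 5 give $|v|\ge m_n$ on $[\sigma_n,S]$, while $v_n=0$ on $[0,\sigma_n]$. Hence \eqref{v-eq} implies $v_n\le a_n+b(m_n)\,\ell*v_n$ on $[0,S]$. Multiplying by $\e^{-\lambda_nt}$ and taking suprema, we get $v_n\le2\e^{\lambda_n}a_n=m_n$. The same holds for every larger index, and $v_i(\sigma_n)=0$ for $i\le n$. Therefore
\[
m_n\le|v(\sigma_n)|\le\sum_{i>n}m_i=m_n^2+m_n^4+m_n^8+\dots<m_n ,
\]
because $m_n\le\e^{-2}$. This proves (ii).\qed

\section{Proof of Theorem \ref{T:max}}\label{S:max}

The bound in (B2) need not hold for the weak limits $\xi$ and $\eta$. We therefore propagate an energy inequality instead. Let $E:=\varphi^1(u)-\varphi^1(u_0)$, and for $c\in(0,1)$ let
\[
R_c(t):=|\D u(t)|^2+c|\xi(t)|^2-c^{-1}\big(c^{-1}+|f(t)|\big)^2,
\]
which increases with $c$. We call a regular solution $(u,\xi,\eta)$ on $[0,S]$ \emph{admissible} if $E$ is continuous and
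\begin{equation}\label{EI}
t\mapsto2(k*E)(t)+\int_0^tR_{\theta(u(s))}(s)\,\dd s\quad\text{is nonincreasing on }[0,S].
\end{equation}
The datum $u_0$ counts as an admissible solution with $S=0$.

\emph{Step 1: every admissible solution on $[0,S]$ has a proper admissible extension.} Let $w:=u(S)$ and $c:=\frac32\theta(w)$. Choose $\rho\le c$ so small that $\theta\le c$ on $U_\rho(w)$ and (B1) holds there with a modulus satisfying \eqref{O}. By the definition of $\theta$, (B2) holds on $U_\rho(w)$ with $\nu=1-c$ and $M=1/c$.

Let $m$ be given by Lemma \ref{L:restart}, with $m=0$ if $S=0$. By (F) and monotone convergence,
\[
[f(S+\cdot)]_t^2=[f]_{S+t}^2-\int_0^S\ell(S+t-s)|f(s)|^2\,\dd s\to0\quad\text{as }t\to0_+ .
\]
So Theorem \ref{T:LE} applies, on a short interval, to the datum $w$ and the forcing term $f(S+\cdot)-m$. By Lemma \ref{L:restart}, concatenation extends $u$ to a regular solution on $[0,S+T_0]$.

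We concatenate the approximate solutions \eqref{delay} with $u|_{[0,S]}$ in the same way, and call the results $u_j$, $\xi_j$, $\eta_j$, $E_j$. On $(S,S+T_0)$ we have $\D u_j+\xi_j=f+\mathbf 1_{\{t>S+h\}}\eta_j(\cdot-h)$. By (B2) and the convexity of the square,
\[
2(\D u_j,\xi_j)+|\D u_j|^2+|\xi_j|^2\le(1-c)\mathbf 1_{\{t>S+h\}}|\xi_j(\cdot-h)|^2+c^{-1}(c^{-1}+|f|)^2 .
\]
Integrate over $(s,t)\subset(S,S+T_0)$. Proposition \ref{P:chain}(ii) and \eqref{L2} give
\begin{multline*}
2(k*E_j)(t)-2(k*E_j)(s)+\int_s^t\big(|\D u_j|^2+c|\xi_j|^2\big)\\
\le\frac1c\int_s^t(c^{-1}+|f|)^2+\frac C{\ell(h)} .
\end{multline*}
The $E_j$ are uniformly bounded, and $|E_j-E|\le(|\xi_j|+|\xi|)|u_j-u|\to0$ in $L^1$. Thus $k*E_j\to k*E$ pointwise. Since $\ell(0_+)=\infty$, weak lower semicontinuity shows that $2k*E+1*R_c$ is nonincreasing on $[S,S+T_0]$.

Let $c_0$ be the smaller of $c$ and $\min_{[0,S]}\theta(u)$. Together with \eqref{EI} on $[0,S]$, the last statement allows us to apply Proposition \ref{P:cont} on $[0,S+T_0]$, with $\gamma=c_0^{-1}(c_0^{-2}+|f|^2)$. Hence $E$ is continuous. As $\theta(u)\le c$ on $[S,S+T_0]$, the extension is admissible.

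\emph{Step 2: a maximal solution.} Consider the triples $(u,\xi,\eta)$ on half-open intervals $[0,S)$ which are admissible on $[0,S']$ for all $S'<S$, ordered by extension. By Step 1 and Zorn's lemma there is a maximal one, defined on some $[0,T_{\max})$. It satisfies (i).

Suppose that $T_{\max}<\infty$ and $\liminf_{t\to T_{\max}}\theta(u(t))>0$. Then $c:=\inf\theta(u)>0$. The function $2k*E+1*R_c$ is nonincreasing and vanishes at $0$, so its convolution with $\ell$ is nonincreasing. This means that $2E+\ell*R_c\le0$ a.e., and thus
\[
2E(t)+[\D u]_t^2+c[\xi]_t^2\le C\quad\text{for a.e.\ }t<T_{\max}.
\]
By \eqref{lower} and the equation, $[\D u]_t$, $[\xi]_t$ and $[\eta]_t$ are bounded. So $u$ is a regular solution on $[0,T_{\max}]$. It satisfies \eqref{EI} there, and $E$ is continuous up to $T_{\max}$ by Proposition \ref{P:cont}. Step 1 now contradicts maximality.

The remaining assertions of (ii) follow because $\theta$ has a positive lower bound on each $\dist$-compact set and, under (A2), on each sublevel set of $\varphi^1+|\cdot|$.\qed

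\section{Applications}\label{S:app}

Let $\Omega\subset\R^d$ be any nonempty open set and let $1<p,q<\infty$. If $q<2$, we assume that $\Omega$ has finite measure. In this section $|\cdot|$ denotes the Euclidean norm or Lebesgue measure, and $\|\cdot\|_s$ the $L^s$-norm. Let $V$ be the closure of $C_c^\infty(\Omega)$ for the norm $\|w\|_2+\|\nabla w\|_p$. Its elements are extended by zero to $\R^d$. For bounded $\Omega$ and $p\ge2d/(d+2)$ we have $V=W_0^{1,p}(\Omega)$.

On $H=L^2(\Omega)$, set $\varphi^1(w)=\frac1p\|\nabla w\|_p^p$ for $w\in V$ and $\varphi^1=\infty$ elsewhere, and set $\varphi^2(w)=\frac1q\|w\|_q^q$. Then $\xi\in\partial\varphi^1(w)$ means
\[
(\xi,\psi)=\int|\nabla w|^{p-2}\nabla w\cdot\nabla\psi\quad\text{for all }\psi\in V,
\]
and $\partial\varphi^2(w)=|w|^{q-2}w$, defined when this function lies in $L^2$. So \eqref{ee} becomes \eqref{pde}, and strong solutions are the $L^2$-solutions of \cite{AN}. By the uniform convexity of $L^p$, the metric $\dist$ induces the norm topology of $V$.

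\begin{theorem}[Local existence up to the critical exponent]\label{T:pde}
Let $q\le\max\{2,p^*\}$. For every $u_0\in V$ and every $f$ satisfying {\rm(F)}, problem \eqref{pde} has a solution $u\in C([0,T_{\max});V)$, $T_{\max}>0$, which is regular on each $[0,S]$ with $S<T_{\max}$. If $T_{\max}<\infty$, the orbit is not relatively compact in $V$, and it is unbounded in $V$ when $q\le2$ or $q<p^*$. If $u_0\ge0$ and $f\ge0$, there is a nonnegative regular solution on some interval $[0,T_0]$.
\end{theorem}

\begin{proof}
We verify (B) with linear moduli. When $q\le2$ or $q<p^*$, we also show that (B2) holds with $\nu=1/2$ on all bounded subsets of $V$, which gives (A2). Theorem \ref{T:max} then yields everything except the last sentence.

For $q=2$ both conditions are clear. For $q<2$, (B2) holds with $\nu=0$ by H\"older's inequality. In this case a weakly convergent sequence that is bounded in $V$ converges in measure, by the local Rellich theorem and $|\Omega|<\infty$. Then $|w_n|^{q-2}w_n$ converges strongly in $L^2$ by Vitali's theorem, and (B1) follows.

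Let $2<q\le p^*$. Fix a finite $s\in[q,p^*]$ with $s>p$, and with $s<p^*$ if $q<p^*$. Let $X$ be a union of unit lattice cubes. Summing the Sobolev--Poincar\'e inequality over these cubes, and using $s\ge p$, we get
\begin{equation}\label{SP}
\|\psi\|_{L^s(X)}^p\le C\int_X|\nabla\psi|^p\quad\text{if }\psi\in W^{1,p}_{\rm loc}(\R^d)\text{ and }|\{\psi\ne0\}|\le\tfrac12,
\end{equation}
where $C=C(d,p,s)$. Applied to $(|w|-2)_+$ with $\|w\|_V\le1$, this shows that $V\hookrightarrow L^s$.

Let $\vep>0$ be small, depending only on $d$, $p$ and $s$. Let $U\subset V$ be a bounded set for which there is $K\ge1$ such that
\begin{equation}\label{tail}
G:=(|w|-K)_+\ \text{ satisfies }\ |\{G\ne0\}|\le\tfrac12\ \text{ and }\ \|G\|_s\le\vep\quad\text{for all }w\in U .
\end{equation}
Every $w_0\in V$ has such a neighborhood, since $\|G\|_s\le\|(|w_0|-K)_+\|_s+\|w-w_0\|_s$. If $s<p^*$, every bounded set qualifies, since $V$ then embeds in a higher Lebesgue space. It remains to prove (B2) and (B1) on $U$.

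\emph{Condition} (B2). We use a truncation in the spirit of Br\'ezis and Kato \cite{BK}. Let $w\in U$ and $\xi\in\partial\varphi^1(w)$. Put $G_n:=\min\{G,n\}$ and $Z:=G_n^{(s-2+p)/p}$. Testing with $\operatorname{sgn}(w)G_n^{s-1}\in V$ gives $\|\nabla Z\|_p^p\le C\|\xi\|_2\|G_n^{s-1}\|_2$. By H\"older's inequality, \eqref{SP} and \eqref{tail},
\[
\|G_n^{s-1}\|_2^2=\int Z^pG_n^{s-p}\le\|Z\|_s^p\,\vep^{s-p}\le C\vep^{s-p}\|\xi\|_2\|G_n^{s-1}\|_2 .
\]
Letting $n\to\infty$, we get $\|G^{s-1}\|_2\le C\vep^{s-p}\|\xi\|_2$. Since $|w|^{q-1}\le(2K)^{q-2}|w|+(2G)^{s-1}$, (B2) holds with $\nu=1/2$ for small $\vep$.

\emph{Condition} (B1). Let $X:=\R^d\setminus(-R,R)^d$ with $R\in\N$. For $w\in U$ and small $\vep$, \eqref{SP} and \eqref{tail} give
\begin{equation}\label{ext}
\int_X|w|^q\le(2K)^{q-2}\int_Xw^2+2^s\int_XG^s\le(2K)^{q-2}\int_Xw^2+\frac1p\int_X|\nabla w|^p .
\end{equation}
Let $w_n$, $\xi_n$, $w$, $r$ be as in (B1). Then $w\in V$, and $\eta_n:=|w_n|^{q-2}w_n$ is bounded in $L^2$ by (B2). Since $p^*>2$, we have $w_n\to w$ in $L^2((-R,R)^d)$. Using also convexity and weak lower semicontinuity on $(-R,R)^d$, we obtain
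\begin{align*}
(\eta_n,w_n-w)&\le\int_X|w_n|^q+C\|w\|_{L^2(X)}+o(1),\\
(\xi_n,w_n-w)&\ge\varphi^1(w_n)-\varphi^1(w)\ge\frac1p\int_X|\nabla w_n|^p-\frac1p\int_X|\nabla w|^p-o(1).
\end{align*}
By \eqref{ext}, the upper limit in (B1) is at most
\[
(2K)^{q-2}\big(r+\|w\|_{L^2(X)}\big)^2+C\|w\|_{L^2(X)}+\frac1p\int_X|\nabla w|^p .
\]
This tends to $(2K)^{q-2}r^2$ as $R\to\infty$.

Finally, let $u_0\ge0$. If $g\ge0$ in Proposition \ref{P:convex}, then Proposition \ref{P:chain}(i), applied to $w\mapsto\frac12\|w_-\|_2^2$, shows that $u\ge0$. Hence for $f\ge0$ the solutions of \eqref{delay} are nonnegative, and so is their limit.
\end{proof}

We now show that the range of $q$ cannot be enlarged. If $q>\max\{2,p^*\}$, then $p<d$ and
\[
\frac p{q-p}<\frac dq<\frac d{\max\{2,p^*\}}=:\beta_* .
\]
Assume $0\in\Omega$. Let $u_0$ be the product of $|x|^{-\beta}$ and a nonnegative function in $C_c^\infty(\Omega)$ that equals $1$ near $0$. For $0<\beta<\beta_*$ we have $u_0\in V$.

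\begin{theorem}[Nonexistence above the critical exponent]\label{T:non}
Let $q>\max\{2,p^*\}$ and $f=0$, and let $S>0$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] If $d/q<\beta<\beta_*$, then \eqref{pde} has no regular solution on $[0,S]$.
\item[\rm(ii)] If $p/(q-p)<\beta<\beta_*$, then \eqref{pde} has no nonnegative strong solution on $[0,S]$. This range includes data in $V\cap L^q(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u$ be a regular solution. For large $K$, choose $t\le S$ with $L(t)=K^{2-q}$. Since $[\eta]_t\le C$, there is $s\in(0,t)$ with $\||u(s)|^{q-1}\|_2^2\le C/L(t)$. By \eqref{mod}, $\|u(s)-u_0\|_2^2\le CL(t)$. The inequality
\[
(u_0-K)_+\le|u(s)-u_0|+K^{2-q}|u(s)|^{q-1}
\]
then gives $\|(u_0-K)_+\|_2^2\le CK^{2-q}$. Hence $|\{u_0>2K\}|\le CK^{-q}$ for all large $K$, which contradicts $d/\beta<q$.

(ii) We test with a negative power of the solution, as in \cite{MP}. Fix $0<\gamma<\min\{1,p-1\}$, and put
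\[
a:=\frac{p(q-1-\gamma)}{q-p}>p,\qquad\lambda:=\frac{q-1-\gamma}{1-\gamma}>1 .
\]
Take an integer $m>a$ and a nonzero $\chi\in C_c^\infty(\{|x|<1\})$ with $0\le\chi\le1$. For small $\delta>0$ let $\chi_\delta:=\chi(\cdot/\delta)$ and $\mu:=\chi_\delta^m/\int\chi_\delta^m$. Let $\Theta(s):=(1+s)^{1-\gamma}/(1-\gamma)$ for $s\ge0$, extended affinely to a concave $C^1$ function on $\R$.

Suppose $u\ge0$ is a strong solution, and write $W:=1+u$. Since $|\nabla\mu|\le C\mu/(\delta\chi_\delta)$, two applications of Young's inequality give, for a.e.\ $t$,
\begin{align*}
(\D u,W^{-\gamma}\mu)&\ge\int u^{q-1}W^{-\gamma}\mu+\gamma\int W^{-\gamma-1}|\nabla u|^p\mu-\int W^{-\gamma}|\nabla u|^{p-1}|\nabla\mu|\\
&\ge2^{1-q}\int W^{q-1-\gamma}\mu-1-C\int W^{p-1-\gamma}(\delta\chi_\delta)^{-p}\mu\\
&\ge2^{-q}\int W^{q-1-\gamma}\mu-C\delta^{-a}.
\end{align*}
Set $y(t):=\int\Theta(u(t))\mu$ and $y_0:=\int\Theta(u_0)\mu\ge\delta^{-\beta(1-\gamma)}$. We apply Proposition \ref{P:chain}(i) to the convex functional $w\mapsto-\int\Theta(w)\mu$. With Jensen's inequality, this gives
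\[
y\ge y_0+\ell*(2c\,y^\lambda-B)\quad\text{a.e.\ in }(0,S),\qquad B:=C\delta^{-a},
\]
where $c,C>0$ do not depend on $\delta$. As $\beta>p/(q-p)$, we have $B\le c(y_0/2)^\lambda$ for small $\delta$.

Choose $h>0$ with $BL(h)\le y_0/2$. Induction over consecutive intervals of length $h$ shows that $y\ge y_0/2$ a.e.\ in $(0,S)$. It follows that $y\ge c\,\ell*y^\lambda$.

Now let $Y\ge y_0/2$ and $h_Y:=2Y^{1-\lambda}/c$. For small $\delta$ we have $L(h_Y)\ge h_Y$. So if $y\ge Y$ a.e.\ in $(t,S)$, then $y\ge2Y$ a.e.\ in $(t+h_Y,S)$. We iterate this, starting from $t=0$ and $Y=y_0/2$. The delays add up to at most $Cy_0^{1-\lambda}$, which is less than $S$ for small $\delta$. Hence $y=\infty$ on a set of positive measure, a contradiction.
\end{proof}

\begin{remark}
Theorems \ref{T:pde} and \ref{T:non} show that \eqref{pde} has a local regular solution for every $u_0\in V$ if and only if $q\le\max\{2,p^*\}$. The same threshold governs nonnegative strong solutions for nonnegative data. We do not exclude sign-changing, non-regular strong solutions above this threshold, and we make no claim about uniqueness.
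\end{remark}

\end{document}
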